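\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
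\newcommand{\om}{\omega}
\newcommand{\f}{\infty}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dloc}{\dim_{\mathrm{loc}}}

\begin{document}

\title{How many points can different Cantor sets share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge2$ and $K_\la=\set{\sum_{i\ge1}d_i\la^i: d_i\in\{0,\ldots,m-1\}}$ for $\la\in(0,1/m]$. For a non-empty set $A\subset(0,1)$ let $\La(A)$ be the set of $\la$ with $A\subset K_\la$. We prove that $\La(A)$ has Hausdorff dimension one if $A$ is finite, and zero if $A$ is infinite. If $A$ has $p$ points and $\la\in\La(A)$ is close to $1/m$, then the local dimension of $\La(A)$ at $\la$ equals $p\dim_HK_\la-(p-1)$, except on a set of dimension zero. The corresponding upper bound holds on the whole parameter interval under a non-resonance condition on $A$, which cannot be omitted.
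\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Fix an integer $m\ge2$. For $\la\in(0,1/m]$ the maps $x\mapsto\la(x+i)$, $0\le i<m$, generate the self-similar set
\[
K_\la=\set{\sum_{i=1}^\f d_i\la^i: d_i\in\{0,1,\ldots,m-1\}},\qquad s(\la):=\dim_HK_\la=\frac{\log m}{-\log\la}.
\]
For a non-empty set $A\subset(0,1)$ put
\[
\La(A):=\set{\la\in(0,1/m]: A\subset K_\la}=\bigcap_{x\in A}\La(x),
\]
where $\La(x)=\La(\{x\})$. This paper is about the following question: \emph{how much dimension does each prescribed point cost?} We measure the cost by the local dimension
\[
\dloc(\La(A),\la):=\lim_{\de\to0}\dim_H\big(\La(A)\cap(\la-\de,\la+\de)\big).
\]

The sets $\La(x)$ were introduced by Jiang, Kong and Li \cite{JKL}. They proved that $\La(x)$ is a Cantor set with convex hull $[\frac{x}{m-1+x},\frac1m]$, that $\dloc(\La(x),\la)=s(\la)$ at each of its points, and that $\dim_H(\La(x)\cap\La(y))=1$ for all $x,y$. Together with Wang \cite{JKLW}, they extended the last result to finitely many points for the related family generated by $\la x$ and $\la x+1-\la$. Both intersection theorems rest on Newhouse thickness, which gives only lower bounds. We know of no earlier upper bound for the local dimension of an intersection beyond the trivial one, $s(\la)$, and of no result for infinite $A$.

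A second motivation is Furstenberg's principle that codimensions add when unrelated Cantor sets meet. For sets invariant in multiplicatively independent bases, the resulting upper bound was proved by Shmerkin \cite{Sh19} and Wu \cite{Wu}, and for several sets by Corso and Shmerkin \cite{CS}. See Jiang, Li and Xi \cite{JLX} for intersections with curves. For a set $A$ of $p$ points the principle predicts the local dimension
\[
D_p(\la):=1-p\,(1-s(\la)).
\]
Those theorems do not apply here. Near $\la$ all the sets $\La(x)$ look like affine copies of the \emph{same} set $K_\la$, and we have no control over the scaling factors.

Our first result determines $\dim_H\La(A)$ for every $A$.

\begin{theorem}\label{th:dichotomy}
Let $A\subset(0,1)$ be non-empty. Then $\dim_H\La(A)=1$ if $A$ is finite, and $\dim_H\La(A)=0$ if $A$ is infinite.
\end{theorem}

The second result confirms the prediction near $1/m$, with no hypothesis on the points.

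\begin{theorem}\label{th:local}
Let $p\ge2$ and $b\in(0,1)$. There is $\la_*=\la_*(m,p,b)<1/m$ with the following property. For every set $A\subset[b,1)$ of $p$ points there is a set $E\subset\La(A)\cap(\la_*,1/m)$ with $\dim_HE=0$ such that, for all $\la\in\La(A)\cap(\la_*,1/m]$,
\[
\dloc(\La(A),\la)=\begin{cases}D_p(\la)&\text{if }\la\notin E,\\ 0&\text{if }\la\in E.\end{cases}
\]
If $p=2$, then $E$ is the set of isolated points of $\La(A)$ in $(\la_*,1/m)$.
\end{theorem}

Since $1/m\notin E$, the parameters at which the formula holds accumulate at $1/m$. The set $E$ can be non-empty (Example \ref{ex:isolated}).

For small $\la$, arithmetic relations between the points matter. Call $A=\{x_1,\ldots,x_p\}$ \emph{resonant} if $(x_1,\ldots,x_p)$ lies in a proper subspace of $\R^p$ spanned by vectors from $\{1-m,\ldots,m-1\}^p$. There are only finitely many such subspaces, and points that are linearly independent over $\Q$ are never resonant.

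\begin{theorem}\label{th:upper}
If $A\subset(0,1)$ has $p$ points and is not resonant, then for every $q\in(0,1/m]$,
\[
\dim_H\big(\La(A)\cap(0,q]\big)\le\max\{0,D_p(q)\}.
\]
\end{theorem}

\begin{remark}
(1) A pair $x<y$ is resonant exactly when $x/y=i/j$ with $1\le i<j\le m-1$. So for $m=2$ the theorem covers every pair. For each of the excluded ratios the bound can fail (Example \ref{ex:resonant}).

(2) We expect that for non-resonant $A$ the local dimension is $0$ or $D_p(\la)$ at \emph{every} $\la\in\La(A)$. We do not prove the lower bound for $\la\le\la_*$. Our argument needs a robust supply of intersections (Lemma \ref{lem:long}), and for thin Cantor sets this is a stable intersection problem of the kind studied by Moreira and Yoccoz \cite{MY}.
\end{remark}

The proofs magnify a measure on $\La(A)$ at a typical point, using Furstenberg's CP-chains \cite{Fu,HS}. The limits are measures on parallel slices of $K_\la^p$, and the main task is to show that the position of the slice has full dimension. This is an entropy increase statement in the spirit of Hochman \cite{Ho} and of Jordan and Rapaport \cite{JR}. Neither these results nor the recent solution of the exact overlaps conjecture \cite{KK,OA} applies directly, because our digits are not independent and our slopes may produce exact overlaps. The separation that we need comes instead from the curvature of the problem and from treating codings as formal power series, a viewpoint used by Rapaport and Varj\'u \cite{RV}.

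Section \ref{s2} sets up the codings. Section \ref{s3} describes the tangent measures, and Section \ref{s4} proves the full dimension statement. In Section \ref{s5} we prove the upper bounds, including Theorem \ref{th:upper}. Theorems \ref{th:local} and \ref{th:dichotomy} are proved in Section \ref{s6}.

\section{Symbolic structure of $\La(A)$}\label{s2}

Let $A=\{x_1,\ldots,x_p\}\subset[b,1)$, $\x=(x_1,\ldots,x_p)$ and $\La=\La(A)\setminus\{1/m\}$. Put $\D=\{0,\ldots,m-1\}^p$ and $\Omega=\D^\N$. We write $\si$ for the shift, $\om|_n$ for the first $n$ digits of $\om$, and $[\w]$ for the cylinder of a word $\w$. A word or sequence $\om$ is identified with the series $\om(z)=\sum_{n\ge1}\om_nz^n\in\Z[[z]]^p$. Each coordinate $f$ of such a series satisfies
\begin{equation}\label{eq:der}
f(\la)/\la\le f'(\la)\le4m\qquad(0<\la\le1/m).
\end{equation}
Every $\la\in\La$ has a unique \emph{coding} $\ba_\la\in\Omega$ with $\ba_\la(\la)=\x$. Its \emph{direction} $u_\la:=\ba_\la'(\la)$ lies in $[b,4m]^p$.

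Let $M_\la=\max K_\la=\frac{(m-1)\la}{1-\la}\le1$. For $\w\in\D^n$ put
\[
Y_\w(\la)=\la^{-n}(\x-\w(\la)),\qquad J(\w)=\set{\la\in(0,1/m]:Y_\w(\la)\in[0,M_\la]^p}.
\]
By monotonicity $J(\w)$ is a closed interval, possibly empty. Its left endpoint is denoted by $\la_\w$. A point $\la\in\La$ lies in $J(\w)$ exactly when $\w=\ba_\la|_n$, and then $Y_\w(\la)=(\si^n\ba_\la)(\la)$.

\begin{lemma}\label{lem:basic}
Let $\w\in\D^n$ with $J(\w)\ne\emptyset$, and let $\la\in\La$.
\begin{enumerate}[{\rm(i)}]
\item $|J(\w)|\le\la_\w^n/b$. If $n$ is large in terms of $m$ and $b$, then $(\max J(\w))^n\le2\la_\w^n$, and each coordinate of $-\la_\w^nY_\w'$ lies in $[b/2,8m]$ on $J(\w)$.
\item If $\la'\in\La$ and $|\la'-\la|<(1-m\la)\la^n/(4m)$, then $\la'\in J(\ba_\la|_n)$.
\item As $n\to\f$, uniformly for bounded $t$,
\[
Y_{\ba_\la|_n}(\la+t\la^n)=(\si^n\ba_\la)(\la)-tu_\la+o(1).
\]
\end{enumerate}
\end{lemma}

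\begin{proof}
(i) If $\la_1<\la_2$ lie in $J(\w)$, the first coordinate $f$ of $\w$ satisfies $x_1-\la_1^n\le f(\la_1)\le f(\la_2)\la_1/\la_2\le x_1\la_1/\la_2$. Hence $\la_2-\la_1\le\la_1^n/b$ and $(\la_2/\la_1)^n\le(1+m^{1-n}/b)^n$. The last claim follows from \eqref{eq:der} and $Y_\w'(z)=-z^{-n}(\w'(z)+nz^{n-1}Y_\w(z))$.

(ii) If the two codings differ within the first $n$ digits, then some coordinate of $\ba_{\la'}(\la)-\ba_\la(\la)$ has modulus at least $(1-M_\la)\la^n\ge(1-m\la)\la^n$. This difference equals $\ba_{\la'}(\la)-\ba_{\la'}(\la')$, so \eqref{eq:der} applies.

(iii) This is Taylor's formula, since $(\ba_\la|_n)'(\la)\to u_\la$ and $(1+t\la^{n-1})^n\to1$.
\end{proof}

Thus $\la\mapsto\ba_\la$ is a continuous injection, and we regard measures on $\La$ as measures on $\Omega$. By (i) and (ii), the lower pointwise dimension of such a measure $\rho$ at $\la$ is
\begin{equation}\label{eq:ptdim}
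\liminf_{n\to\f}\frac{\log\rho[\ba_\la|_n]}{n\log\la}.
\end{equation}

Next we sort the parameters by the linear relations in their codings. For $\la\in\La$ let
\[
\M_\la=\set{L\in\Q[z]^p:L\cdot(\ba_\la-\x)=0\text{ in }\R[[z]]}.
\]
We call $\la$ \emph{free} if $\M_\la=0$. There are countably many possible modules $\M$, so they split $\La$ into countably many Borel sets $\La_\M$. Write the rank of $\M$ as $p-r$. Then $r\ge1$ is the largest number of coordinates of $\ba_\la-\x$ that are linearly independent over $\Q(z)$. Since $zL\in\M$ implies $L\in\M$, the constant terms of a basis of $\M$ are linearly independent. Hence
\[
W_\M:=\set{y\in\R^p:L(0)\cdot y=0\text{ for all }L\in\M}
\]
has dimension $r$, and it contains $\x$.

Suppose that the basis vectors $L=\sum_iL_iz^i$ have degree at most $g$. Then the codings of $\La_\M$ lie in the subshift $\Sigma_\M$ defined by the equations $\sum_iL_i\cdot\om_{n-i}=0$, $n>g$. In $\Sigma_\M$, \emph{each digit after the first $g$ lies in a translate of $W_\M$ determined by the earlier digits.}

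\section{Tangent measures of $\La(A)$}\label{s3}

In this section we show that magnifications at a typical free parameter satisfy no linear relation, and we deduce a separation estimate. We write $H$ for Shannon entropy and $I$ for mutual information.

\subsection{Tangent chains}
For a probability measure $\eta$ on $\Omega$ and $\w\in\D^n$ with $\eta[\w]>0$, let $\eta^\w$ be the image under $\si^n$ of $\eta$ conditioned on $[\w]$. Consider the Markov chain that moves from $\eta$ to $\eta^e$ with probability $\eta[e]$, for $e\in\D$. Its state space is compact, and its transition operator $P$ preserves continuity.

Given a stationary distribution $Q$, choose $\eta_0$ with law $Q$ and then $X\in\Omega$ with law $\eta_0$. Put $\eta_n=\eta_0^{X|_n}$, and let $\F_n$ be generated by $\eta_0$ and $X|_n$. Given $\F_n$, the law of $\si^nX$ is $\eta_n$. The sequence $(\eta_n,\si^nX)$ is stationary, and it is ergodic if $Q$ is. Let $h(Q)$ be the entropy rate of $X$, and let $\ga(Q)=H(X_1\mid\eta_0)$. Then $H(X|_n\mid\eta_0)=n\ga(Q)$. In particular, $\ga(Q)>0$ unless $Q$ is carried by point masses.

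Let $\rho$ be a probability measure on $\La$. For $\la$ in its support, let $T_\la$ be the set of accumulation points of the sequence $\rho^{\ba_\la|_n}$. A \emph{tangent chain} at $\la$ is an ergodic stationary distribution carried by $T_\la$. The next lemma is standard (cf.~\cite{HS}).

\begin{lemma}\label{lem:chain}
For $\rho$-almost every $\la$, each limit point $Q$ of $\frac1k\sum_{n<k}\de_{\rho^{\ba_\la|_n}}$ is stationary, almost all its ergodic components are tangent chains at $\la$, and
\[
\ga(Q)\ge\liminf_{n\to\f}-\tfrac1n\log\rho[\ba_\la|_n].
\]
\end{lemma}

\begin{proof}
Under $\rho$ the sequence $\eta_n=\rho^{\ba_\la|_n}$ is a trajectory of the chain, with digits $X=\ba_\la$. Apply the strong law for martingale differences of bounded variance to $\Phi(\eta_{n+1})-P\Phi(\eta_n)$, for $\Phi$ in a countable dense set of continuous functions, and to $-\log\eta_n[X_{n+1}]+\sum_e\eta_n[e]\log\eta_n[e]$. Every limit point is carried by the closed set $T_\la$.
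\end{proof}

Let $\Pi_\la$ be the orthogonal projection of $\R^p$ onto $u_\la^\perp$. Suppose that $\rho^{\ba_\la|_n}\to\eta$ along a subsequence. Each $\om\in\supp\eta$ is then a limit of sequences $\si^n\ba_{\la'}$ with $\la'\in\La\cap J(\ba_\la|_n)$. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:line}
(\si^n\ba_{\la'})(\la)=(\si^n\ba_\la)(\la)-\la^{-n}(\la'-\la)u_\la+o(1).
\end{equation}
So $\eta$ lives on a slice. Precisely, along the same subsequence,
\begin{equation}\label{eq:Z}
\Pi_\la\om(\la)=\lim\Pi_\la(\si^n\ba_\la)(\la)=:Z(\eta)\qquad\text{for all }\om\in\supp\eta.
\end{equation}

\begin{lemma}\label{lem:curvature}
For $\rho$-almost every free $\la$ the following holds. If $\eta\in T_\la$, if $\om\ne\tilde\om$ lie in $\supp\eta$, and if $L\in\Z[z]^p$ is non-zero, then $L\cdot(\om-\tilde\om)\ne0$.
\end{lemma}

\begin{proof}
Fix $L$ and put $R_\la=L\cdot(\ba_\la-\x)$. For free $\la$ this function has a zero of some finite order $j\ge1$ at $z=\la$. Let $\La_{L,j}$ be the set of parameters for which the order is $j$. By martingale convergence we may assume that $\rho(\La_{L,j}\mid[\ba_\la|_n])\to1$. Then, along a subsequence, there are $\la_1,\la_2\in\La_{L,j}\cap J(\ba_\la|_n)$, depending on $n$, with $\si^n\ba_{\la_1}\to\om$ and $\si^n\ba_{\la_2}\to\tilde\om$. By \eqref{eq:line}, $\la^{-n}(\la_1-\la_2)$ tends to the number $t$ defined by $tu_\la=\tilde\om(\la)-\om(\la)$. Since $\la<1/m$, we have $t\neq0$.

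Put $g_i(z)=(\la/z)^nR_{\la_i}(z)$. It has a zero of order $j$ at $\la_i$, and $g_2^{(j)}(\la_2)\to R_\la^{(j)}(\la)$. Moreover $g_2^{(j+1)}=O(n^{j+1})$ between $\la_1$ and $\la_2$. By Taylor's formula,
\[
\la^{-n}(g_1-g_2)^{(j-1)}(\la_1)=-\la^{-n}g_2^{(j-1)}(\la_1)\longrightarrow-tR_\la^{(j)}(\la)\ne0.
\]
On the other hand, $\la^{-n}(g_1-g_2)=L\cdot(\si^n\ba_{\la_1}-\si^n\ba_{\la_2})$ converges to $L\cdot(\om-\tilde\om)$, locally uniformly in the unit disc. So this limit is not zero.
\end{proof}

\subsection{Rationality of the span}
Let $\V(\eta)\subset\R((z))^p$ be the span, over the field $\R((z))$, of the differences $\om-\tilde\om$ with $\om,\tilde\om\in\supp\eta$. Lemma \ref{lem:curvature} excludes only polynomial relations. To exclude all relations we use a variant of a theorem of D.~G.~Cantor \cite{Ca}.

\begin{lemma}\label{lem:cantor}
Suppose that $f\in\R((z))$ is a quotient $g/g_0$ of two series in $\Z[[z]]$, and also a quotient $\phi/\phi_0$ of two bounded analytic functions on the unit disc. Then $f\in\Q(z)$.
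\end{lemma}

\begin{proof}
After multiplying $f$ by a power of $z$ we may assume that $g_0(0)\ne0$ and $\phi_0(0)=1$. Let $\Delta_n(g_0,g)$ be the determinant formed by the first $2n$ coefficients of the $2n$ series $z^ig_0,z^ig$, $0\le i<n$. Multiplying $g_0$ and $g$ by a series with constant term $c$ multiplies it by $c^{2n}$. Therefore
\[
\Delta_n(\phi_0,\phi)=\Delta_n(1,f)=g_0(0)^{-2n}\Delta_n(g_0,g)\in g_0(0)^{-2n}\Z.
\]
Given $\ep>0$, take Taylor polynomials $P_0,P_1$ of $\phi_0,\phi$, of some degree $k$, such that $P_0\phi-P_1\phi_0$ has $\ell^2$ norm at most $\ep$. For $i<n-k$ replace the column $z^i\phi$ by $z^i(P_0\phi-P_1\phi_0)$. This operation is unipotent, so Hadamard's inequality gives $|\Delta_n(\phi_0,\phi)|\le\ep^{n-k}C^{n+k}$, where $C$ bounds the $\ell^2$ norms of $\phi_0$ and $\phi$. Hence $\Delta_n(1,f)=0$ for all large $n$. Up to sign, $\Delta_n(1,f)$ is the Hankel determinant $\det(f_{1+i+j})_{0\le i,j<n}$. By Kronecker's criterion $f$ is rational.
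\end{proof}

\begin{lemma}\label{lem:span}
If $Q$ is stationary, then for $Q$-almost every $\eta$ the space $\V(\eta)$ is defined by linear equations with coefficients in $\Z[z]$.
\end{lemma}

\begin{proof}
Let $\beta_\w$ be the mean of the series $\om$ under $\eta$ conditioned on $[\w]$. The power series in a subspace of $\R((z))^p$ form a set that is closed under averages and coefficientwise limits. Hence the increments $\beta_{\w e}-\beta_\w$, with $\eta[\w e]>0$, lie in $\V(\eta)$. They span it, because $\beta_{\om|_n}\to\om$ for $\om\in\supp\eta$.

For $\eta=\eta_0$ and $\w e=X|_{n+1}$, the coefficients of the increment are
\[
\E[X_{n+i}\mid\F_{n+1}]-\E[X_{n+i}\mid\F_n],\qquad i\ge1.
\]
By stationarity their mean squares are $v_{i-1}-v_i$, where $v_0=\E|X_1|^2$ and $v_i=\E|\E[X_i\mid\F_0]|^2$. The sum is finite. So for almost every $\eta$ all increments belong to the Hardy space $H^2$, and their entries are quotients of bounded analytic functions.

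The entries of the reduced echelon basis of $\V(\eta)$ are rational expressions in the entries of any basis. We have one basis of increments and one of integer series. By Lemma \ref{lem:cantor} the echelon basis is defined over $\Q(z)$.
\end{proof}

Call $Q$ \emph{spanning} if $\V(\eta)=\R((z))^p$ with positive $Q$-probability. Lemmas \ref{lem:curvature} and \ref{lem:span} show:
\begin{equation}\label{eq:spanning}
\text{at $\rho$-almost every free $\la$, every tangent chain with $\ga(Q)>0$ is spanning.}
\end{equation}

\subsection{Separation}
Given a linear map $\Pi:\R^p\to\R^d$ and $k\in\N$, let $U_j$ be the dyadic cube of side $2^{-j}$ that contains $\Pi(X|_k)(\la)$.

\begin{proposition}\label{prop:sep}
There is a set $\mathcal N$ of Hausdorff dimension zero with the following property. If $\la\in(0,1/m)\setminus\mathcal N$, if $Q$ is stationary and spanning, and if $\Pi\ne0$, then there are $\ep>0$ and $C\in\N$ such that $H(U_{Ck}\mid\eta_0)\ge\ep k$ for all large $k$.
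\end{proposition}

\begin{proof}
Consider determinants of $p\times p$ matrices whose entries are integer polynomials of degree at most $k$, with coefficients bounded by $m$. Let $\mathcal P_{j,k}$ consist of those determinants that have a non-zero coefficient of degree at most $j$. Then $\#\mathcal P_{j,k}=e^{O(k)}$.

For fixed $j$, the polynomials $F\in\bigcup_k\mathcal P_{j,k}$ are uniformly bounded on $|z|\le7/8$, and $\max_{|z|=1/4}|F|\ge4^{-j}$. By Jensen's formula $F$ has at most $M=M(j)$ zeros $z_i$ in $|z|\le3/4$. Harnack's inequality for $F/\prod(z-z_i)$ gives $|F(z)|\ge c(j)\prod|z-z_i|$ on $|z|\le1/2$. So $\{|F|\le2^{-Ck}\}\cap[0,1/2]$ is covered by $M$ intervals of length $O(2^{-Ck/M})$.

Let $\mathcal N$ be the set of $\la\in(0,1/2]$ such that, for some $j$ and every $C$, we have $\min_{F\in\mathcal P_{j,k}}|F(\la)|\le2^{-Ck}$ for infinitely many $k$. The covers above give $\dim_H\mathcal N=0$.

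Since $Q$ is spanning, there are $j\in\N$, $c>0$ and words $\bv_i,\tilde\bv_i\in\D^j$, $1\le i\le p$, with two properties. First, $\det(\bv_i-\tilde\bv_i)_{i\le p}$ has a non-zero coefficient of degree at most $j$. Second, with $Q$-probability at least $c$, all $2p$ cylinders have $\eta$-mass at least $c$.

Put $U=U_{Ck}$ and suppose that $H(U\mid\eta_0)<c^3k/j$, where $k\ge2j$. The chain rule, applied in each residue class modulo $j$, gives
\[
\sum_{n=0}^{k-j}I(U;X_{n+1}\ldots X_{n+j}\mid\F_n)\le jH(U\mid\eta_0).
\]
So one of the terms is less than $2c^3$. Hence there is an outcome of $\F_n$ for which the $2p$ cylinders have $\eta_n$-mass at least $c$ and the mutual information is less than $2c^2$. For this outcome and each $i$, some value of $U$ is compatible with both $\bv_i$ and $\tilde\bv_i$. Otherwise every value of $U$ would change the law of the next $j$ digits by at least $c$ in total variation, contrary to Pinsker's inequality.

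Subtract the two words of length $k$ so obtained and divide by $z^n$. This gives polynomial vectors $P_i\equiv\bv_i-\tilde\bv_i\pmod{z^{j+1}}$ with $|\Pi P_i(\la)|=O(2^{-Ck}\la^{-k})$. Then $F=\det(P_1,\ldots,P_p)\in\mathcal P_{j,k}$ and $|F(\la)|=O(2^{-Ck}\la^{-k})$. Since $\la\notin\mathcal N$, this is impossible if $C$ is large and $k$ is large in terms of $C$.
\end{proof}

\section{Full dimension of the position of a slice}\label{s4}

In this section we prove the proposition on which all our bounds depend. Write $\chi=-\log\la$.

\begin{proposition}\label{prop:full}
Let $\la\in(0,1/m)\setminus\mathcal N$, and let $Q$ be ergodic and spanning. Let $\Pi:\R^p\to\R^d$ be linear and onto, and suppose that $Z_0=\Pi X(\la)$ is almost surely a function of $\eta_0$. Then the law of $Z_0$ is exact dimensional of dimension $d$, and
\[
h(Q)\ge\ga(Q)+d\chi.
\]
\end{proposition}

The plan is to attach a limit measure to $Z_0$, to produce a period of this measure from Proposition \ref{prop:sep}, and to turn the period into invariance along a subspace by recurrence. The last step is familiar from measure rigidity \cite{KS}.

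\begin{proof}
Extend $X$ to a two-sided stationary ergodic process, and put $Z_n=\Pi\sum_{i\ge1}X_{n+i}\la^i$ for $n\in\Z$. Let $G$ be an independent standard Gaussian vector in $\R^d$, with density $\varphi$.

\medskip\noindent{\bf Step 1: the limit measure.}
For $a\le0$ let $\G_a$ be generated by $X_{\le a}$ and $\la^aZ_a+G$. Since $Z_{a-1}=\la(\Pi X_a+Z_a)$, these $\si$-algebras decrease as $a\to-\f$. Call their intersection $\G$. Let $\zeta_a$ be the image of the conditional law of $Z_a$ given $X_{\le a}$ under the map $y\mapsto\la^a(y-Z_a)$. By Bayes' formula, the conditional law of $G$ given $\G_a$ is the law of $G-y$, where $y$ has distribution proportional to $\varphi(G-y)\,d\zeta_a(y)$.

By the reverse martingale theorem these laws converge weakly, almost surely. Hence suitable multiples of $\zeta_a$ converge vaguely to a non-zero Radon measure $\zeta=\zeta^X$, which is unique up to a scalar. The conditional law of $G$ given $\G$ is given by the same formula with $\zeta$ in place of $\zeta_a$. The convolution $\zeta*\varphi$ is finite almost everywhere, so it is finite everywhere and real analytic. Moreover,
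\[
\E[G\mid\G]=S(X,G),\qquad\text{where }S(X,\cdot)=-\nabla\log(\zeta^X*\varphi).
\]
By construction, $\zeta^{\si X}$ is proportional to the dilate of $\zeta^X$ by $1/\la$.

We prove by induction on $d$ that \emph{$\zeta$ is almost surely a multiple of Lebesgue measure.} This is trivial for $d=0$, so let $d\ge1$. The claim is unchanged if $\Pi$ is multiplied by a constant.

\medskip\noindent{\bf Step 2: the past can be forgotten.}
For real $t\ge0$ put
\[
W_t=\la^{-t}Z_0+G,\qquad\psi_t(W_t)=\E[G\mid W_t],\qquad S_t=\E[G\mid W_t,X_{\le0}].
\]
By de Bruijn's identity \cite[Section 17.7]{CT}, the differential entropy of $Z_0+\la^tG$ has derivative $-\chi\E|\psi_t(W_t)|^2$ in $t$. Its conditional version given $X_{\le0}$ has derivative $-\chi\E|S_t|^2$. Subtracting and integrating,
\[
\chi\int_0^n\E|S_t-\psi_t(W_t)|^2dt\le I(X_{\le0};W_n)\le I(X_{\le0};X|_n)+O(1)=o(n).
\]
Here we used $I(X_{\le0};X|_n)=H(X|_n)-nh(Q)$. By Fubini's theorem and a diagonal argument, there are $\tau\in[0,1)$ and a sequence of $k\to\f$ along which, for every $C$, the integrand summed over $t=\tau,\tau+1,\ldots,\tau+Ck$ is $o(k)$. Replacing $\Pi$ by $\la^{-\tau}\Pi$, we may assume that $\tau=0$.

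By stationarity and Step 1, $\|S_t-S(\si^tX,G)\|_2\to0$ as $t\to\f$ through the integers. Thus, along our sequence of $k$ and for every $C$,
\begin{equation}\label{eq:et}
\sum_{t=0}^{Ck}e_t=o(k),\qquad\text{where }e_t:=\E|\psi_t(\la^{-t}Z_0+G)-S(\si^tX,G)|^2.
\end{equation}

\medskip\noindent{\bf Step 3: pairs with the same future.}
Take $\ep$ and $C$ from Proposition \ref{prop:sep}, and let $j_1$ be the least integer with $2^{-j_1}\le\la^k$. Since $\Pi(X|_k)(\la)=Z_0-\la^kZ_k$, we have $H(U_{j_1}\mid\eta_0)=O(1)$. Also $I(X|_k;X_{>k})=H(X|_k)-kh(Q)=o(k)$. Hence, for large $k$,
\begin{equation}\label{eq:hidden}
H(U_{Ck}\mid U_{j_1},X_{>k})\ge\ep k/2.
\end{equation}

For $j_1\le j\le Ck$, let $X'$ be a copy of $X_{\ge1}$ that is conditionally independent of $X$ given $(U_j,X_{>k})$. In particular $X'_{>k}=X_{>k}$. Put $Z_0'=\Pi X'(\la)$ and $q_j=\mathbb P(|Z_0'-Z_0|>2^{-j-l})$, where $l$ is a large constant. Conditioning also on $X'$ gives
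\[
H(U_{j+l}\mid U_j,X_{>k})\le\log2+d\log3+q_jdl\log2.
\]
By \eqref{eq:hidden}, the left-hand sides add up to at least $l\ep k/2-O(l^2)$. If $l$ is large, it follows that $\sum_jq_j\ge ck$ for some $c>0$ and all large $k$.

To $j$ we attach the integer $t\in[k,Ck]$ with $\la^{t+1}<2^{-j}\le\la^t$. Each $t$ arises boundedly often. Using \eqref{eq:et} and decreasing $c$, we can choose $j=j(k)$ such that $e_t+e_{t-k}\to0$ and the vector $v=\la^{-t}(Z_0'-Z_0)$ satisfies
\begin{equation}\label{eq:v}
|v|\le\sqrt d,\qquad\mathbb P(|v|\ge c)\ge c.
\end{equation}

\medskip\noindent{\bf Step 4: a period.}
By stationarity, $\psi_{t-k}(\la^{k-t}Z_k+G)$ is within $\sqrt{e_{t-k}}$ of $S(\si^tX,G)$ in $L^2$. So
\[
\|\psi_t(\la^{-t}Z_0+G)-\psi_{t-k}(\la^{k-t}Z_k+G)\|_2\to0.
\]
This statement involves only the law of $X_{\ge1}$, so it holds for $X'$ too, with the same $Z_k$. Therefore
\[
\|\psi_t(\la^{-t}Z_0+v+G)-S(\si^tX,G)\|_2\to0.
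\]
Compare this with the definition of $e_t$, and use that $\varphi$ is bounded below on the ball of radius $1+\sqrt d$. We get
\[
\E\int_{|g|\le1}|S(\si^tX,g+v)-S(\si^tX,g)|^2dg\to0.
\]
The law of $\si^tX$ does not depend on $k$. So by \eqref{eq:v}, with positive probability,
\[
\min_{c\le|v|\le\sqrt d}\int_{|g|\le1}|S(X,g+v)-S(X,g)|^2dg=0.
\]
On this event the analytic function $S(X,\cdot)$ has a period $v\ne0$, so translation by $v$ multiplies $\zeta*\varphi$ by a constant. By uniqueness of Laplace transforms, it multiplies $\zeta$ by a constant.

\medskip\noindent{\bf Step 5: an invariant subspace.}
Let $\Gamma(X)$ be the closed group of translations that multiply $\zeta^X$ by a constant. Then $\Gamma(\si X)=\la^{-1}\Gamma(X)$. By ergodicity, the identity component of $\Gamma(X)$ is almost surely a fixed subspace $V$. The distance from $0$ to $\Gamma(X)\setminus V$ is positive, and it is multiplied by $1/\la$ under the shift. By stationarity it is infinite. So $\Gamma(X)=V$, and $V\ne0$ by Step 4.

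Translation by $v\in V$ multiplies $\zeta^X$ by $e^{\xi_X(v)}$, with $\xi_X$ linear. Since $\xi_{\si X}=\la\xi_X$, stationarity gives $\xi_X=0$. Thus $\zeta$ is the product of Lebesgue measure on $V$ and a measure on $V^\perp$.

\medskip\noindent{\bf Step 6: the induction.}
Let $\pi$ be the orthogonal projection onto $V^\perp$. Repeat Step 1 with the noise $\pi G+R(G-\pi G)$ in place of $G$, and call the resulting $\si$-algebras $\G_a^R$ and $\G^R$. The measure $\zeta$ is the same. By its product structure, $\E[\pi G\mid\G^R]$ does not depend on $R$, and it equals $S(X,G)$. Hence
\[
\|S(X,G)\|_2\le\|\E[\pi G\mid\G_a^R]\|_2\qquad\text{for all $a$ and $R$.}
\]
Fix $a$ and let $R\to\f$. Since $\zeta_a$ has uniformly bounded support, Bayes' formula shows that the right-hand side tends to
\[
\|\E[\pi G\mid X_{\le a},\la^a\pi Z_a+\pi G]\|_2.
\]
By the induction hypothesis for $\pi\Pi$, this tends to $0$ as $a\to-\f$. So $S=0$, the function $\zeta*\varphi$ is constant, and $\zeta$ is a multiple of Lebesgue measure.

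\medskip\noindent{\bf Step 7: conclusion.}
For every $\tau$ we now have $\|\psi_{n+\tau}(W_{n+\tau})\|_2\le\|S_{n+\tau}\|_2\to0$. By de Bruijn's identity, $Z_0+\la^nG$ has differential entropy $o(n)$. Equivalently, if $U$ is the cube that contains $Z_0$ in a grid of side $\la^n$, then $H(U)=dn\chi+o(n)$.

The law of $Z_0$ is the image of an ergodic measure under the coding map of a self-similar system. Such a measure is exact dimensional by Feng and Hu \cite[Theorem 2.8]{FH}, so its dimension is its entropy dimension $d$. Finally, $U$ is a function of $\eta_0$ and $H(U\mid X|_n)=O(1)$. Hence
\[
H(X|_n)=I(X|_n;\eta_0)+n\ga(Q)\ge H(U)-O(1)+n\ga(Q).
\]
Divide by $n$ and let $n\to\f$.
\end{proof}

\section{Fractal properties of $\La(A)$: upper bounds}\label{s5}

In this section we bound the dimension of each piece $\La_\M$ and prove Theorem \ref{th:upper}. As before, $r=\dim W_\M$.

\begin{proposition}\label{prop:upper}
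Let $F\subset\La_\M\cap(0,q]$ be a Borel set, and let $\Sigma\subset\Omega$ be a subshift. Suppose that for each $\la\in F$ some shift of $\ba_\la$ lies in $\Sigma$. Then
\[
\dim_HF\le\max\set{0,\ \frac{h_{\rm top}(\Sigma)}{-\log q}-(r-1)}.
\]
\end{proposition}

\begin{proof}
By countable stability we may assume that one shift works for all $\la\in F$. Keep $r$ coordinates of $\ba_\la-\x$ that are independent over $\Q(z)$, and discard the other points of $A$. This does not increase the entropy of $\Sigma$. So we may assume that $r=p$ and that all $\la\in F$ are free.

Let $0<\alpha<\dim_HF$, and let $\rho$ be an $\alpha$-Frostman measure on $F$. Then $\rho(\mathcal N)=0$. By \eqref{eq:ptdim} and Lemma \ref{lem:chain}, at a typical $\la$ there is a tangent chain $Q$ with $\ga(Q)\ge\alpha\chi$. Its digit process lies in $\Sigma$. By \eqref{eq:Z} and \eqref{eq:spanning}, Proposition \ref{prop:full} applies with $\Pi=\Pi_\la$ and $d=p-1$. It gives $h_{\rm top}(\Sigma)\ge h(Q)\ge(\alpha+p-1)\chi$, and $\chi\ge-\log q$.
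\end{proof}

Let $\nu(\M)$ be the largest number of points of $\D$ in a translate of $W_\M$. Then $h_{\rm top}(\Sigma_\M)\le\log\nu(\M)$, and so
\begin{equation}\label{eq:piece}
\dim_H(\La_\M\cap(0,q])\le\max\set{0,\ \frac{\log\nu(\M)}{-\log q}-(r-1)}.
\end{equation}
In particular, this dimension is zero if $\nu(\M)\le m^{r-1}$.

\begin{lemma}\label{lem:count}
We have $\nu(\M)\le m^r$, with strict inequality if $r<p$. If $\nu(\M)>m^{r-1}$, then $W_\M$ is spanned by vectors from $\{1-m,\ldots,m-1\}^p$, and $p\le(2m-1)^r$.
\end{lemma}

\begin{proof}
A point of a $k$-dimensional affine subspace is determined by $k$ suitable coordinates. So such a subspace contains at most $m^k$ points of $\D$.

Suppose that a translate of $W_\M$ contains $m^r$ points and that $r<p$. Each remaining coordinate is an affine function that maps $\{0,\ldots,m-1\}^r$ into $\{0,\ldots,m-1\}$. Its slopes $c_i$ are integers with $\sum|c_i|\le1$. So on $W_\M$ this coordinate vanishes or equals another coordinate up to sign. This is impossible, since $\x\in W_\M$ has distinct positive coordinates.

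If a translate contains more than $m^{r-1}$ points of $\D$, they span it affinely. Then $r$ of their differences form a basis of $W_\M$. If $p>(2m-1)^r$, two coordinates agree on all these basis vectors, and hence on $\x$. This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By \eqref{eq:piece}, the free parameters in $(0,q]$ have dimension at most $\max\{0,D_p(q)\}$. If $r<p$, then non-resonance and Lemma \ref{lem:count} give $\nu(\M)\le m^{r-1}$, so $\La_\M$ has dimension zero.
\end{proof}

Now let $A$ be any set of $p\ge2$ points. By \eqref{eq:piece} and Lemma \ref{lem:count}, the parameters that are not free have dimension at most
\[
\alpha_1:=1+\frac{\log(1-m^{-p})}{\log m}<1.
\]
Consequently,
\begin{equation}\label{eq:general}
\dim_H(\La(A)\cap(0,q])\le\max\{\alpha_1,D_p(q)\}.
\end{equation}

\begin{example}\label{ex:resonant}
Let $1\le i<j\le m-1$ and $m'=1+\lfloor(m-1)/j\rfloor\ge2$. Take $t\in(0,1/j)$ with $t/(m'-1+t)<m^{-2}$. If $t$ has an expansion in powers of $\la$ with digits below $m'$, then $it$ and $jt$ lie in $K_\la$. Apply \cite[Theorems 1.1 and 1.2]{JKL} with $m'$ in place of $m$. It shows that $\La(it)\cap\La(jt)\cap(0,m^{-2}]$ has positive dimension, although $D_2(m^{-2})=0$.
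\end{example}

\section{Fractal properties of $\La(A)$: local dimension}\label{s6}

In this section we prove the matching lower bound near $1/m$. Let $p\ge2$ and $d=p-1$. Fix $\alpha_0$ with $\max\{1/2,\alpha_1\}<\alpha_0<1$, and an integer $\ell\ge2$ with $m^\ell\ge p^2$. Put
\[
\kappa'=\frac b{80mp},\qquad\kappa=\min\set{\frac{\kappa'}{32m},\frac{(2m)^{-\ell}}{16m}}.
\]
We will choose $\la_*<1/m$, depending only on $m,p,b$, so close to $1/m$ that $\la_*\ge1/(2m)$, $M_{\la_*}\ge1/2$, $D_p(\la_*)>\alpha_0$, and Lemmas \ref{lem:long} and \ref{lem:linear} hold.

\subsection{Long words}
Call $\w\in\D^n$ \emph{long} if $J(\w)\ne\emptyset$ and $|J(\w)|\ge\kappa\la_\w^n$. Long words play the role of the recurrent sets in \cite{MY}.

\begin{lemma}\label{lem:long}
There are $N,n_0\in\N$ such that the following holds if $\la_*$ is close enough to $1/m$. Every long word of length $n\ge n_0$ with $\la_\w>\la_*$ has at least $\la_*^{-\alpha_0N}$ long extensions of length $n+N$.
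\end{lemma}

\begin{proof}
Choose $N$ with $m^{-N}\le\kappa$ and $\kappa bm^N/4\ge2m^{\alpha_0N}$. Choose $\la_*$ with $(m\la_*)^N\ge1/2$, and such that for $\la>\la_*$ the endpoints of each level $N$ basic interval of $K_\la$ are within $\kappa'm^{-N}/2$ of their positions at $\la=1/m$. Take $n_0$ from Lemma \ref{lem:basic}(i), and write $J=J(\w)$ and $\theta=\la_\w^n$.

Each coordinate of $Y_\w$ maps $J$ onto an interval of length at most $8m|J|/\theta$. The part of this interval within $\kappa'm^{-N}$ of $m^{-N}\Z$ has measure at most
\[
16m\kappa'|J|/\theta+4\kappa'm^{-N}\le20m\kappa'|J|/\theta.
\]
Its preimage has measure at most $40m\kappa'|J|/b=|J|/(2p)$. So for at least half of all $\la\in J$, the point $Y_\w(\la)$ lies in the $m$-adic cube of some $\bv\in\D^N$, at distance at least $\kappa'm^{-N}$ from its boundary.

For such $\la$, all points of $J$ within $\kappa'm^{-N}\theta/(16m)$ of $\la$ belong to $J(\w\bv)$. Hence $|J(\w\bv)|\ge2\kappa m^{-N}\theta$, and $\w\bv$ is long. Since $|J(\w\bv)|\le2m^{-N}\theta/b$, there are at least $\kappa bm^N/4\ge\la_*^{-\alpha_0N}$ such words.
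\end{proof}

Let $\La^*$ be the set of $\la\in(\la_*,1/m]$ such that every neighbourhood of $\la$ contains intervals $J(\w)$ with $\w$ long and of arbitrarily large length. It is closed in $(\la_*,1/m]$. Put
\[
E=\big(\La(A)\cap(\la_*,1/m]\big)\setminus\La^*.
\]

\begin{lemma}\label{lem:end}
We have $1/m\in\La^*$.
\end{lemma}

\begin{proof}
Let $w_i$ be the first $n$ digits of the greedy $m$-adic expansion of $x_i$. This expansion has infinitely many digits below $m-1$. So for large $n$ the word $w_i$ has a lexicographic successor $w_i^+$, and the two first differ at a position $j\to\f$.

Let $I_n=[1/m-m^{-n}/(8m),1/m)$. By \eqref{eq:der}, for $\la\in I_n$ the point $x_i$ lies in the basic interval of $K_\la$ given by $w_i$ or by $w_i^+$, or in the gap between them. This gap has length $\la^j(1-M_\la)=o(m^{-n})$. By \eqref{eq:der} again, the parameters for which $x_i$ lies in the gap form an interval of length $o(m^{-n})$. After removing these $p$ intervals from $I_n$, there remains an interval of length at least $m^{-n}/(16m(p+1))\ge\kappa m^{-n}$. It lies in a single $J(\w)$ with $\w\in\D^n$, and this word is long.
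\end{proof}

\begin{lemma}\label{lem:E}
We have $\dim_HE=0$. If $p=2$, every point of $E$ is isolated in $\La(A)$.
\end{lemma}

\begin{proof}
Let $\la\in E$ and let $n$ be large. Then $\la<1/m$ and $\ba_\la|_n$ is not long. Put $y=(\si^n\ba_\la)(\la)$. If all coordinates of $y$ were at least $16m\kappa$, then Lemma \ref{lem:basic}(iii) would give $\la+\kappa\la^n\in J(\ba_\la|_n)$. If all were at most $M_\la-16m\kappa$, it would give $\la-\kappa\la^n\in J(\ba_\la|_n)$. Neither can happen. Since $16m\kappa\le\la^\ell$, we conclude that for all large $n$:
\begin{itemize}
\item[$(*)$] there are $i\ne j$ such that the digits in positions $n+1,\ldots,n+\ell$ all have $i$-th coordinate $0$ and $j$-th coordinate $m-1$.
\end{itemize}
If $p=2$, the pair $(i,j)$ cannot change from $n$ to $n+1$. So one coordinate of $\ba_\la$ ends in $0^\f$ and the other ends in $(m-1)^\f$. Then $J(\ba_\la|_n)=\{\la\}$ for large $n$, and $\la$ is isolated by Lemma \ref{lem:basic}(ii).

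For general $p$, fix $\M$, and let $\Sigma\subset\Sigma_\M$ be the subshift on which $(*)$ holds for all $n$. By Proposition \ref{prop:upper} it suffices to show that $h_{\rm top}(\Sigma)\le(r-1)\log m$. We count words from left to right. Given the earlier digits, the next digit lies in a known translate $W'$ of $W_\M$. If $\#(W'\cap\D)\le m^{r-1}$, we read one digit.

Otherwise we read $\ell$ digits. We claim that in this case the coordinates $i,j$ in $(*)$ are linearly independent on $W_\M$. If not, then since $\x\in W_\M$, the projection of $W'$ to these two coordinates is a line of positive slope through $(0,m-1)$. This line meets $[0,m-1]^2$ only at that corner. So $W'\cap\D$ lies in a proper affine subspace of $W'$ and has at most $m^{r-1}$ points, a contradiction. Hence the next $\ell$ digits can be chosen in at most $p^2m^{(r-2)\ell}\le m^{(r-1)\ell}$ ways. So $\Sigma$ has $O(m^{(r-1)k})$ words of length $k$.
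\end{proof}

\begin{example}\label{ex:isolated}
Let $p=2$, $b=1/(2m)$ and $\la\in(\la_*,1/m)$. The points $\la$ and $M_\la$ of $K_\la$ have codings $10^\f$ and $(m-1)^\f$. As in the last proof, $\la$ is an isolated point of $\La(\{\la,M_\la\})$.
\end{example}

\subsection{Most slices meet many cylinders}
Let $\mu_\la$ be the image on $K_\la$ of the uniform Bernoulli measure. The next lemma is the Erd\H os--Kahane argument (see \cite{PSS}). We include the proof because we need a uniform exponent.

\begin{lemma}\label{lem:EK}
There are $\de_0=\de_0(m)\in(0,1)$ and a set $\mathcal E$ with $\dim_H\mathcal E\le1/2$ such that $\hat\mu_\la(\xi)=O(|\xi|^{-\de_0})$ for each $\la\in[1/(2m),1/m]\setminus\mathcal E$.
\end{lemma}

\begin{proof}
Put $\beta=1/\la$, and write $|\xi|=t\beta^{n+1}$ with $1\le t<\beta$. Write $t\beta^i=k_i+\ep_i$, where $k_i$ is the nearest integer. There are $c,C>0$, depending only on $m$, such that
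\[
|\hat\mu_\la(\xi)|\le\prod_{i=0}^n(1-c\ep_i^2),\qquad|k_{i+2}-k_{i+1}^2/k_i|\le C\max\{|\ep_i|,|\ep_{i+1}|,|\ep_{i+2}|\}.
\]
So $k_i$ and $k_{i+1}$ leave at most $C+1$ values for $k_{i+2}$, and only one if the three errors are below $1/(2C)$. Hence, for small $\de>0$, only $O(m^{n/2})$ sequences $(k_0,\ldots,k_n)$ arise with at most $\de n$ errors of modulus at least $1/(2C)$. Each sequence determines $\beta$ up to $O(m^{-n})$. Let $\mathcal E$ be the set of $\la$ for which there are infinitely many $n$ such that some $t$ gives at most $\de n$ such errors. Then $\dim_H\mathcal E\le1/2$, and outside $\mathcal E$ the product gives the required decay.
\end{proof}

The idea of combining Fourier decay with large dimension, used in the next proof, goes back to Shmerkin \cite{Sh14}.

\begin{lemma}\label{lem:linear}
Suppose that $d(1-s(\la_*))\le\de_0$. Let $\la\in(\la_*,1/m)\setminus\mathcal E$, and let $\Pi$ be the orthogonal projection onto $u^\perp$, where $u\in(0,\f)^p$. Let $\ep_0>0$ and $0<\Theta<m^p\la^d$. Then the set of $y\in\Pi(K_\la^p)$ such that
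\begin{equation}\label{eq:few}
\#\set{\bv\in\D^l:|y-\Pi\bv(\la)|<\ep_0\la^l}\le\Theta^l\qquad\text{for all }l\ge1
\end{equation}
has Hausdorff dimension less than $d$.
\end{lemma}

\begin{proof}
Let $\vartheta=\Pi\mu_\la^{\otimes p}$. Its support is $\Pi(K_\la^p)$, and $\hat\vartheta(\xi)=\prod_i\hat\mu_\la(\xi_i)$ for $\xi\in u^\perp$. Since $\mu_\la$ is $s(\la)$-Frostman, $\int_{-R}^R|\hat\mu_\la|^2=O(R^{1-s(\la)})$. On the shell $R\le|\xi|\le2R$, bound the factor with the largest $|\xi_i|$ by Lemma \ref{lem:EK}, and integrate over the other $d$ coordinates. The integral of $|\hat\vartheta|^2$ over the shell is then $O(R^{-\de_0})$. So, with $\de=\de_0/4$,
\begin{equation}\label{eq:sob}
\int|\hat\vartheta(\xi)|^2(1+|\xi|)^{2\de}d\xi<\f.
\end{equation}
Let $\mathcal Z$ be the set of $y\in\supp\vartheta$ with $\vartheta(B(y,r))=o(r^d)$ as $r\to0$.

\medskip\noindent\emph{Claim 1: $\dim_H\mathcal Z<d$.}
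Suppose not. By the theorems of Frostman and Egorov, for each $t<d$ there is a $t$-Frostman probability measure $\theta$ on $\mathcal Z$ such that $\vartheta(B(y,r))=o(r^d)$ uniformly on $\supp\theta$. Choose a cube $R$ that maximizes $\theta(R)/|R|^t$ up to a factor $1+d-t$, where $|R|$ is the side length. Then $|R|$ stays bounded as $t\to d$. Rescale $\theta|_R$ to a probability measure on the unit cube. It gives each cube $R'$ mass at most $(1+d-t)|R'|^t$. Hence it converges weakly to Lebesgue measure as $t\to d$.

In particular, for $t$ near $d$, the middle third of $R$ meets $\supp\vartheta$. Fix an open ball $B_0\supset\supp\vartheta$. There is then a word $\bv\in\D^k$, with $\la^k$ comparable to $|R|$, such that $f(y)=\Pi\bv(\la)+\la^ky$ maps $B_0$ into $R$. Let $\theta_t$ be the normalized pull-back of $\theta$ to $B_0$ under $f$. These measures are $t$-Frostman with a uniform constant, and they converge weakly to normalized Lebesgue measure on $B_0$.

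Since $\vartheta\ge m^{-pk}f\vartheta$, we still have $\vartheta(B(y,r))=o(r^d)$ uniformly on $\supp\theta_t$. For $t>d-\de$ the $(d-2\de)$-energies of $\theta_t$ are bounded, so $\int|\hat\theta_t|^2(1+|\xi|)^{-2\de}d\xi$ is bounded. Let $\phi_r$ be a smooth approximate identity supported in $B(0,r)$. By \eqref{eq:sob},
\[
\int\hat\vartheta\,\overline{\hat\theta_t}\,d\xi=\lim_{r\to0}\int\vartheta*\phi_r\,d\theta_t=0.
\]
The same bounds allow us to let $t\to d$. This gives $\vartheta(B_0)=0$, which is absurd.

\medskip\noindent\emph{Claim 2: outside a set of dimension less than $d$, every $y\in\supp\vartheta$ that satisfies \eqref{eq:few} lies in $\mathcal Z$.}
Choose $l_0$ with $2\sqrt p\,\la^{l_0}<\ep_0$, and $\ep>0$ with $(\Theta m^{-p})^{1-\ep}<\la^d$. Split $\vartheta=\vartheta_l'+\vartheta_l''$. Here $\vartheta_l'$ comes from the sequences whose digits in positions $k+1,\ldots,k+l_0$ are all zero, for some $k\in[(1-\ep)l,l-l_0]$. If such a sequence $\om$ has $|y-\Pi\om(\la)|\le\la^l$, then $|y-\Pi(\om|_k)(\la)|<\ep_0\la^k$. So \eqref{eq:few} gives
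\[
\vartheta_l'(B(y,\la^l))\le\sum_{k\ge(1-\ep)l}(\Theta m^{-p})^k=o(\la^{dl}).
\]
The total mass of $\vartheta_l''$ is $O(e^{-2cl})$ for some $c>0$. So the points with $\vartheta_l''(B(y,\la^l))\ge e^{-cl}\la^{dl}$ are covered by $O(e^{-cl}\la^{-dl})$ balls of radius $2\la^l$. The points for which this happens infinitely often form a set of dimension less than $d$. This proves Claim 2, and the lemma.
\end{proof}

\subsection{Construction of a measure of large dimension}

\begin{proposition}\label{prop:lower}
If $\la_0\in\La^*$, then $\dloc(\La(A),\la_0)\ge D_p(\la_0)$.
\end{proposition}

\begin{proof}
Every neighbourhood of $\la_0$ contains an interval $J(\w_0)\subset(\la_*,1/m]$, where $\w_0$ is long and has length at least $n_0$. At most $2^p$ words of a given length have $1/m\in J(\w)$. So after applying Lemma \ref{lem:long} repeatedly, we may assume that $1/m\notin J(\w_0)$. Put $q=\la_{\w_0}$ and fix $\alpha$ with $\alpha_0<\alpha<D_p(q)$. It suffices to prove that $\dim_H(\La\cap J(\w_0))\ge\alpha$.

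Call a long word of length $n$ \emph{rich} if, for some $1\le l\le\sqrt n$, it has at least $q^{-\alpha l}$ long extensions of length $n+l$. Otherwise call it \emph{poor}. We build a measure $\rho$ on $\La\cap J(\w_0)$, starting with mass one on $\w_0$. A rich word divides its mass equally among its long extensions of length $n+l$, for the least suitable $l$. A poor word divides its mass equally among its long extensions of length $n+N$. By Lemma \ref{lem:long} there are at least $q^{-\alpha_0N}>1$ of these.

A step that starts at length $n$ has length $o(n)$, and all parameters involved are at least $q$. So by \eqref{eq:ptdim}, $\rho$ has lower pointwise dimension at least $\alpha_0$ throughout its support. Hence $\rho$-almost every $\la$ is free and lies outside $\mathcal N\cup\mathcal E$. Call $n$ a \emph{poor time} for $\la$ if a step starts at $\ba_\la|_n$ and this word is poor. If the poor times have density zero, the lower pointwise dimension at $\la$ is at least $\alpha$. It remains to show that this is so for almost every $\la$.

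Suppose that at a typical $\la$ the poor times have positive upper density. Let $\mathcal B\subset T_\la$ be the closed set of accumulation points of $\rho^{\ba_\la|_n}$ along the poor times. Some limit point in Lemma \ref{lem:chain} gives $\mathcal B$ positive mass, and hence so does some tangent chain $Q$. Every $\eta\in\mathcal B$ gives mass at most $1/2$ to each cylinder of length $N$, so $\ga(Q)>0$. By \eqref{eq:Z}, \eqref{eq:spanning} and Proposition \ref{prop:full}, the law of $Z(\eta_0)$ is exact dimensional of dimension $d$. Therefore
\begin{equation}\label{eq:ZB}
\dim_HZ(\mathcal B)=d.
\end{equation}

Let $\eta\in\mathcal B$. Put $y_n=(\si^n\ba_\la)(\la)$, so that $\Pi_\la y_n\to Z(\eta)$ along a sequence of poor times. Put $\ep_0=b/(64m)$, and suppose that $\bv\in\D^l$ satisfies $|Z(\eta)-\Pi_\la\bv(\la)|<\ep_0\la^l$. For large $n$ in the sequence there are bounded numbers $t_n$ with $|y_n-t_nu_\la-\bv(\la)|<\ep_0\la^l$. Since $u_\la\in[b,4m]^p$,
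\[
\la^{-l}\big(y_n-tu_\la-\bv(\la)\big)\in[\ep_0,1/3]^p\qquad\text{whenever}\quad\frac{\la^l}{32m}\le t_n-t\le\frac{\la^l}{16m}.
\]
By Lemma \ref{lem:basic}(iii) and $M_{\la_*}\ge1/2$, the interval $J(\ba_\la|_n\bv)$ contains $\la+t\la^n$ for all these $t$, once $n$ is large. As $\kappa\le1/(64m)$, the word $\ba_\la|_n\bv$ is long.

Since $\ba_\la|_n$ is poor, for each $l$ there are fewer than $q^{-\alpha l}$ such words $\bv$. Thus $Z(\eta)\in\Pi_\la(K_\la^p)$ satisfies \eqref{eq:few} with
\[
\Theta=q^{-\alpha}<q^{-D_p(q)}=m^pq^d\le m^p\la^d.
\]
Lemma \ref{lem:linear} now contradicts \eqref{eq:ZB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $\la\in\La^*$. Proposition \ref{prop:lower} gives the lower bound. The upper bound follows from \eqref{eq:general}, because $D_p$ is continuous and $D_p(\la)>\alpha_1$. The set $E$ does not contain $1/m$ by Lemma \ref{lem:end}. It is relatively open in $\La(A)$, and it has dimension zero by Lemma \ref{lem:E}. So the local dimension vanishes on $E$. The statement for $p=2$ follows from Lemma \ref{lem:E}, since no point of $\La^*$ is isolated.
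\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dichotomy}]
Let $A$ be finite. After adding a point we may assume that $p\ge2$. Theorem \ref{th:local} at $\la=1/m$ gives $\dim_H\La(A)=1$.

Let $A$ be infinite, and let $q<1/m$. Choose $r_0$ with $D_{r_0}(q)\le0$, and a subset $A'\subset A$ of $p>(2m-1)^{r_0}$ points. Consider the pieces $\La_\M$ of $\La(A')$. If $r\ge r_0$, then \eqref{eq:piece} and $\nu(\M)\le m^r$ give $\dim_H(\La_\M\cap(0,q])\le\max\{0,D_r(q)\}=0$. If $r<r_0$, then $\nu(\M)\le m^{r-1}$ by Lemma \ref{lem:count}, and the dimension is again zero. So $\dim_H(\La(A)\cap(0,q])=0$ for every $q<1/m$, and therefore $\dim_H\La(A)=0$.
\end{proof}

\end{document}
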